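\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,latexsym}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remar}{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemm}[defin]{Lemma}
\newtheorem{corol}[defin]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Op}{\mathcal O_{\mathfrak p}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Homeomorphism Classification of Invariant Measures\\ on Stationary Bratteli Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify up to homeomorphism all non-atomic tail-invariant probability measures on stationary Bratteli diagrams. Neither goodness nor ergodicity is assumed. The complete invariant consists of a finite ordered set of local types, a cardinality and a coset attached to each type, and one element of an amalgam of the groups generated by these cosets. It can be read off the diagram, and homeomorphism is decidable when the weights of the ergodic components are algebraic. For ergodic measures on aperiodic diagrams we also find the range of the invariant. It follows that such a measure, good or not, has a full ergodic homeomorphic copy on an aperiodic stationary diagram with exactly $k$ minimal components if and only if $k$ is at least the number of its minimal local types. For each such $k$, infinitely many pairwise non-orbit equivalent diagrams occur. These theorems extend results that Bezuglyi and Karpel obtained for good ergodic measures.
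\end{abstract}

\section{Introduction}

This paper deals with the question of when one Borel probability measure on a Cantor set can be carried to another by a homeomorphism. Measures related in this way are called \textit{homeomorphic}. On a cube, the theorem of Oxtoby and Ulam \cite{OU} shows that the only obstructions to being homeomorphic to Lebesgue measure are the evident ones. On a Cantor set there are arithmetic obstructions. The simplest is the \textit{clopen values set} $S(\mu)=\{\mu(U): U\mbox{ clopen}\}$ introduced by Akin \cite{Akin1}. Akin \cite{Akin2} singled out the \textit{good} measures and proved that two of them are homeomorphic exactly when their clopen values sets agree.

Much of the later work concerns goodness. It was studied for Bernoulli measures in \cite{ADMY} and translated to traces on dimension groups by Bezuglyi and Handelman \cite{BH}. Karpel extended Akin's theorem to good infinite measures and to good measures on locally compact Cantor sets \cite{K1,K2}. For recent uses of good measures see \cite{AW,DKMN}. Classification results that go beyond good measures are scarcer; an important one is Yingst's theorem on Bernoulli trial measures \cite{Y}.

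Our starting point is the paper of Bezuglyi and Karpel \cite{BK} on the set $\mathcal S$ of ergodic tail-invariant probability measures on aperiodic stationary Bratteli diagrams. Using the description of these measures in \cite{BKMS}, they proved three theorems. The set $S(\mu)$ is the intersection of a group with $[0,1]$ \cite[Theorem 3.2]{BK}. Goodness of $\mu$ is equivalent to an explicit condition on an eigenvector \cite[Theorem 3.5]{BK}. A good measure from $\mathcal S$ has homeomorphic copies on infinitely many pairwise non-orbit equivalent stationary diagrams, one for each number of minimal components \cite[Theorem 4.1]{BK}. Together with Akin's theorem, the first two results classify the good members of $\mathcal S$. For two measures that are not good they leave only the necessary condition $S(\mu)=S(\nu)$, and we know of no later work that settles this case.

We give a complete classification, which also covers non-ergodic measures. Say that two points have the same \textit{local type} if a measure-preserving homeomorphism between clopen neighbourhoods takes one to the other. The main results are the following.

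(1) A non-atomic tail-invariant probability measure $\mu$ on a stationary diagram has finitely many local types. They give rise to an invariant $I(\mu)$, expressed through the eigenvectors of the incidence matrix, and \textit{two such measures are homeomorphic if and only if their invariants are isomorphic} (Theorem \ref{main}). The good measures are those with a single local type.

(2) \textit{Homeomorphism is decidable} when the weights of the ergodic components are algebraic numbers, and in particular for all ergodic measures (Theorem \ref{decide}).

(3) The range of $I$ on $\mathcal S$ is determined (Theorem \ref{range}). Every clopen values set that occurs in $\mathcal S$ is shared by infinitely many homeomorphism classes (Corollary \ref{many}).

(4) For every $\mu\in\mathcal S$, we find all configurations of simple subdiagrams in the aperiodic stationary diagrams that carry a full ergodic copy of $\mu$. The possible numbers of minimal components are exactly the integers $k\geq k(\mu)$, where $k(\mu)$ is the number of minimal local types. \textit{Each such $k$ occurs for infinitely many pairwise non-orbit equivalent diagrams} (Theorem \ref{models}). This removes the goodness hypothesis from \cite[Theorem 4.1]{BK} and strengthens its conclusion.

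The topological framework is borrowed from the theory of zero-dimensional spaces of finite type and primitive Boolean algebras, due to Pierce \cite{P} and Hanf \cite{H}; we follow the account of Apps \cite{Apps}. Partitions indexed by PO systems, their decomposition into cells, Vaught's back-and-forth method, and the passage to a smallest index set (see also Williams \cite{W}) all come from that theory. What is added here is the exact control of the measure. It leads to the cosets in $I(\mu)$ and to a global obstruction which local types do not detect.

The paper is arranged as follows. Section \ref{prelim} fixes notation. In Section \ref{good} we define good stratifications of a measure and prove a uniqueness theorem for them; Akin's theorem is the case of one stratum. In Section \ref{class} we show that local types on a stationary diagram form a good stratification, and we obtain (1) and (2). Section \ref{orbit} contains (3) and (4), and Section \ref{examples} gives examples. The proofs do not depend on the theorems quoted above. Infinite measures are not considered.


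\section{Preliminaries: Stratifications and Stationary Bratteli Diagrams}\label{prelim}

This section contains the definitions and the elementary facts needed later.
\medskip

\textbf{2.1. Measures.} A Borel measure on a Cantor set $X$ is \textit{full} if it is positive on non-empty open sets. A full non-atomic probability measure $\mu$ is \textit{good} if, for clopen $U,U'$ with $\mu(U)<\mu(U')$, some clopen subset of $U'$ has measure $\mu(U)$.

An open set $O\subset X$ is an increasing union of clopen sets, and these can be cut into clopen pieces of small diameter. Hence, for every finite non-atomic measure $\nu$,
\begin{equation}\label{dense}
\{\nu(W): W\subset O \mbox{ clopen}\}\ \mbox{ is dense in }\ [0,\nu(O)].
\end{equation}
The word ``clopen'' always means clopen in $X$.
\medskip

\textbf{2.2. Stratifications.} A \textit{PO system} is a finite set $P$ with a transitive relation $\prec$ such that $p\prec r\prec p$ implies $p=r$. The relation $p\prec p$ may or may not hold; if it fails, $p$ is called \textit{discrete}. We write $p<r$ if $p\prec r$ and $p\ne r$. The words minimal, greatest and upper set refer to the partial order $\leq$.

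\begin{defin}
A \textit{stratification} of a Cantor set $X$ is a partition into non-empty sets $X_p$, indexed by a PO system $P$, such that the set of accumulation points of $X_r$ is $\bigcup_{p\prec r}X_p$ for every $r\in P$.
\end{defin}

For $T\subset P$ put $X_T=\bigcup_{p\in T}X_p$. The symbols $X_{\geq p}$, $X_{>p}$, $X_{\succ p}$, $X_{\leq p}$ have the obvious meaning. Since $\overline{X_p}=X_{\leq p}$, the set $X_T$ is open for every upper set $T$, and $X_p$ is closed in $X_{\geq p}$. An open set that meets $X_p$ contains infinitely many points of $X_r$ for each $r\succ p$. If $p$ is discrete, then $X_p$ is a discrete, and hence countable, subspace.

A \textit{$p$-cell} is a clopen subset of $X_{\geq p}$ which meets $X_p$, and meets it in exactly one point if $p$ is discrete. (In \cite{Apps}, stratifications and cells are called complete $P$-partitions and trim sets.) All sufficiently small clopen neighbourhoods of a point of $X_p$ are $p$-cells. Balls of a compatible ultrametric are nested or disjoint. So, by compactness, every clopen set has a finite partition into cells of arbitrarily small diameter.
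\medskip

\textbf{2.3. Bratteli diagrams.} A \textit{stationary Bratteli diagram} $B$ is given by a finite set $V$, a non-negative integer matrix $A=(a_{vw})_{v,w\in V}$ without zero rows or columns, and positive integers $h_v$, $v\in V$. Each level $n\geq 1$ is a copy of $V$. There are $h_v$ edges from the root to the vertex $v$ of level $1$, and $a_{vw}$ edges from the vertex $v$ of level $n$ to the vertex $w$ of level $n+1$. As in \cite{BK}, $A$ is the transpose of the incidence matrix.

Let $X=X_B$ be the space of infinite paths starting at the root. An \textit{$(n,v)$-cylinder} is the set of all extensions of a finite path from the root to the vertex $v$ of level $n$. Two paths are \textit{tail equivalent} if they agree from some level on. A measure is \textit{invariant} if, for all $n$ and $v$, it gives the same value to all $(n,v)$-cylinders. Two diagrams are \textit{orbit equivalent} if a homeomorphism of the path spaces maps tail classes onto tail classes.

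Telescoping replaces $A$ by a power and changes neither $X$ nor the tail relation. We therefore assume that each diagonal block in the Frobenius normal form of $A$ is either the $1\times1$ zero matrix or strictly positive. The vertex sets of the positive blocks are called \textit{classes}, and $\Lambda$ is the set of classes. For $\beta\in\Lambda$, let $A_\beta$ be the corresponding block and $\rho_\beta$ its spectral radius; $\rho_\beta=1$ only if $A_\beta=(1)$. Let $V_\beta\supset\beta$ be the set of vertices that can be reached from $\beta$, and let $X_\beta$ be the set of paths which eventually stay in $\beta$. Put
$$
\beta\prec\gamma\quad\Longleftrightarrow\quad (\gamma\neq\beta \mbox{ and } \gamma\subset V_\beta)\ \mbox{ or }\ (\gamma=\beta\mbox{ and }\rho_\beta>1).
$$
All small cylinders around a point of $X_\beta$ end in $\beta$. Such a cylinder meets $X_\gamma$ exactly when $\gamma\geq\beta$, and contains a second point of $X_\beta$ exactly when $\rho_\beta>1$. Thus, when $X$ is a Cantor set, $(X_\beta)_{\beta\in\Lambda}$ is a stratification, and cylinders ending in $\beta$ are $\beta$-cells. We call it the \textit{class stratification}.

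Since $A_\beta$ is positive, an open set $O$ that meets $X_\beta$ has the following property:
\begin{equation}\label{allcyl}
O \mbox{ contains an $(n,v)$-cylinder for every $v\in V_\beta$ and all large $n$.}
\end{equation}
So the closure of the tail class of any $x\in X_\beta$ is $X_{\leq\beta}$. It follows that $|\Lambda|$ is an invariant of orbit equivalence, and that the minimal components of the tail relation are the sets $X_\beta$ with $\beta$ minimal. The set $X_\beta$ is finite only if $\beta=\{v\}$ is minimal and discrete, and then $|X_\beta|=h_v$. The diagram is \textit{aperiodic} if all tail classes are infinite, that is, if no minimal class is discrete.
\medskip

\textbf{2.4. Invariant measures and their supports.} The next lemma is part of the description of invariant measures in \cite{BKMS}. We include a proof because we do not assume aperiodicity. We use the Perron--Frobenius theorem in the following form: $\rho_\alpha^{-j}A_\alpha^j$ converges, as $j\to\infty$, to the product of a positive right eigenvector (a column) and a positive left eigenvector (a row).

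\begin{lemm}\label{eigen}
Let $\mu$ be a finite invariant measure and let $\mu(X_\alpha)>0$. There is a non-negative vector $x^\alpha$ with $Ax^\alpha=\rho_\alpha x^\alpha$ such that
$$
\mu(Z\cap X_\alpha)=\rho_\alpha^{1-n}x^\alpha_v\quad\mbox{for every $(n,v)$-cylinder } Z.
$$
Up to a scalar factor, $x^\alpha$ does not depend on $\mu$. We have $x_v^\alpha>0$ if and only if $\alpha$ can be reached from $v$. Moreover, $\rho_\beta<\rho_\alpha$ for all $\beta<\alpha$.
\end{lemm}

\pf Exchanging the initial paths of two $(n,v)$-cylinders preserves $\mu$ and $X_\alpha$. So $z^{(n)}_v=\mu(Z\cap X_\alpha)$ is well defined, and $z^{(n)}=Az^{(n+1)}$. The restrictions of these vectors to $\alpha$ satisfy
$$
z^{(n)}|_\alpha=(\rho_\alpha^{-j}A_\alpha^j)\,(\rho_\alpha^j z^{(n+j)}|_\alpha).
$$
Multiplying by a positive left eigenvector shows that the second factor stays bounded. Letting $j\to\infty$, we see that $z^{(n)}|_\alpha$ is a multiple of the positive right eigenvector. Hence $z^{(n)}|_\alpha=\rho_\alpha^{1-n}z^{(1)}|_\alpha$. By the definition of $X_\alpha$,
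$$
z_v^{(n)}=\lim_{j\to\infty}\sum_{w\in\alpha}(A^j)_{vw}\,z_w^{(n+j)}\qquad(v\in V),
$$
and the sequence is non-decreasing. This gives all assertions but the last, with $x^\alpha=z^{(1)}$.

If $\beta<\alpha$, then $x^\alpha|_\beta$ is positive and $A_\beta x^\alpha|_\beta\leq\rho_\alpha x^\alpha|_\beta$. The inequality is strict at a vertex where a path to $\alpha$ leaves $\beta$. Multiplying by a positive left eigenvector of $A_\beta$ gives $\rho_\beta<\rho_\alpha$. \epf

We put $x^\alpha=0$ if $\mu(X_\alpha)=0$. By the lemma, $\mu$ is ergodic if and only if exactly one $X_\alpha$ has positive measure. In general the numbers $\mu(X_\alpha)$ are the weights of the ergodic components.

The support of $\mu$ is the path space of the stationary diagram formed by the vertices $v$ with $x_v^\alpha>0$ for some $\alpha$. Following \cite{BK}, we always regard a measure as defined on its support. Accordingly, let $\mathcal M$ be the set of full non-atomic invariant probability measures on stationary diagrams. Their path spaces are Cantor sets. Let $\mathcal S\subset\mathcal M$ consist of the ergodic measures on aperiodic diagrams, simple diagrams included. A measure from $\mathcal S$ is concentrated on $X_\omega$, where $\omega$ is the greatest element of $\Lambda$.


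\section{Good Stratifications}\label{good}

In this section $\mu$ is a full non-atomic probability measure on a Cantor set $X$ with a stratification $(X_p)_{p\in P}$. No diagram is involved.
\medskip

\textbf{3.1. Clopen values.} Define a vector-valued measure by
$$
m(U)=(m_p(U))_{p\in P}\in\R^P,\qquad m_p(U)=\mu(U\cap X_p).
$$
Call $p$ \textit{charged} if $\mu(X_p)>0$. Discrete elements are not charged.

For an upper set $T$, let $L_T\subset\R^P$ be the group generated by the vectors $m(W)$ with $W\subset X_T$ clopen. We write $L_p$, $L_{>p}$, $L_{\succ p}$ for the groups belonging to $X_{\geq p}$, $X_{>p}$, $X_{\succ p}$. Partitioning into cells shows that $L_T=\sum_{p\in T}L_p$. Put
$$
C_p=\begin{cases}L_p,& p \mbox{ not discrete},\\ \{m(U): U\mbox{ a $p$-cell}\}+L_{>p},& p\mbox{ discrete}.\end{cases}
$$
In both cases $C_p$ generates $L_p$. Note that $p$ is charged if and only if some vector of $L_p$ has non-zero $p$-th coordinate.

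\begin{lemm}\label{shrink}
(1) Let $W\subset X_{\geq p}$ be clopen and $\varepsilon>0$. There is a clopen $W'\subset W$ with $W'\cap X_p=W\cap X_p$ and $\mu(W'\setminus X_p)<\varepsilon$. For any such set, $m(W)-m(W')\in L_{>p}$.

(2) The group $L_p$ is dense in the subspace $E_p\subset\R^P$ spanned by the coordinate vectors of the charged elements $r\geq p$.
\end{lemm}

\pf (1) The set $W\cap X_p$ is compact, so it is the intersection of a decreasing sequence of clopen subsets of $W$. Also $W\setminus W'\subset X_{>p}$.

(2) Clearly $L_p\subset E_p$. Let $r\geq p$ be charged. By (\ref{dense}), applied to $m_r$ on $X_{\geq r}$, and by (1), the closure of $L_p$ contains a segment of the $r$-th coordinate axis. Being a group, it contains the whole axis. \epf

\begin{defin}\label{defgood}
The stratification is \textit{good} for $\mu$ if the following conditions hold for every $p\in P$.

(G1) If $p$ is discrete, then $C_p$ is a single coset of $L_{>p}$, and $L_p/L_{>p}$ is finite.

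(G2) Suppose $p$ is not discrete, $O$ is an open set meeting $X_p$, and $g\in L_p$. If $p$ is charged, suppose also that $0<g_p<m_p(O)$. Then $O$ contains a $p$-cell $W$ with $m(W)\in g+L_{>p}$.

(G3) If $p$ is charged, then $m_p(O)>0$ for every open set $O$ meeting $X_p$.
\end{defin}

For a good stratification, $C_p$ is always a coset of $L_{\succ p}$, and it contains $m(U)$ for every $p$-cell $U$. Conditions (G1) and (G2) prescribe measures only modulo the higher strata. We now show that they can be prescribed exactly. Fix an integer $e\geq1$ with $e\geq |L_p/L_{>p}|$ for all discrete $p$.

\begin{prop}\label{fill}
Let the stratification be good and let $O\subset X$ be open.

(1) Let $T$ be an upper set such that $|O\cap X_r|\geq e$ for all $r\in T$. Let $g\in L_T$ satisfy $0<g_r<m_r(O)$ for all charged $r\in T$. Then $g=m(W)$ for some clopen $W\subset O\cap X_T$.

(2) Let $x\in O\cap X_p$, and let $g\in C_p$ satisfy $0<g_r<m_r(O)$ for all charged $r\geq p$. Then $g=m(W)$ for some $p$-cell $W$ with $x\in W\subset O$.
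\end{prop}

\pf (1) We use induction on $|T|$. For $T=\emptyset$ take $W=\emptyset$. Otherwise let $p$ be minimal in $T$, put $T'=T\setminus\{p\}$, and write $g=g'+g''$ with $g'\in L_p$ and $g''\in L_{T'}$. Then $g'_p=g_p$. Choose a set $Y\subset O$ consisting of $e$ points from each $X_r$, $r\in T'$.

There is a clopen set $W_0\subset(O\setminus Y)\cap X_{\geq p}$ with $m(W_0)\in g'+L_{>p}$. If $p$ is not discrete, this is (G2). If $p$ is discrete, then $L_p/L_{>p}$ is cyclic of order at most $e$ with generator $C_p$, and we take the union of a suitable number (less than $e$) of disjoint $p$-cells.

By Lemma \ref{shrink}(1) we may assume that $m_r(W_0)<g_r$ for all charged $r\in T'$. For these $r$ we have $0<g_r-m_r(W_0)<m_r(O\setminus W_0)$. Also $g-m(W_0)\in L_{T'}$ and $Y\subset O\setminus W_0$. The induction hypothesis gives a clopen $W_1\subset(O\setminus W_0)\cap X_{T'}$ with $m(W_1)=g-m(W_0)$. Take $W=W_0\cup W_1$.

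(2) Let $T=\{r:r\succ p\}$. Choose $Y\subset O\setminus\{x\}$ consisting of $e$ points from each $X_r$, $r\in T$. Choose a $p$-cell $W_0$ with $x\in W_0\subset O\setminus Y$ and $\mu(W_0)<g_r$ for all charged $r\geq p$. Then $g-m(W_0)\in L_T$. By (1), this vector equals $m(W_1)$ for a clopen $W_1\subset(O\setminus W_0)\cap X_T$. The set $W_0\cup W_1$ is the required $p$-cell. \epf

\textbf{3.2. Uniqueness.} Let $\iota_p$ be the embedding of $L_p$ in the external direct sum $\bigoplus_{r\in P}L_r$. Let $J$ be the subgroup generated by the elements $\iota_pg-\iota_rg$ with $p<r$ and $g\in L_r$. Define
\begin{equation}\label{defu}
K=\Big(\bigoplus_{p\in P}L_p\Big)\Big/J,\qquad u=\sum_i\iota_{p_i}m(U_i)+J\in K,
\end{equation}
where $X=\bigsqcup_iU_i$ is a finite partition and $U_i$ is a $p_i$-cell. A partition of a $p$-cell into cells involves only $r$-cells with $r\geq p$, so refining the partition does not change $u$. Any two partitions have a common refinement into cells. Hence $u$ is well defined.

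\begin{defin}
The \textit{datum} of a stratification is $(P,(n_p),(C_p),u)$, where $n_p=|X_p|$ if $X_p$ is finite and $n_p=\infty$ otherwise. Two data are \textit{isomorphic} if they become equal after a bijective relabelling of the index set which preserves $\prec$. The relabelling acts also on the coordinates of $\R^P$ and on the summands in (\ref{defu}).
\end{defin}

In the next two statements, $(X_p)_{p\in P}$ and $(X'_p)_{p\in P}$ are good stratifications for measures $\mu$ and $\mu'$, with the same PO system $P$ and the same sets $C_p$. They then have the same groups $L_p$ and the same charged elements.

\begin{lemm}\label{cells}
Let $U\subset X$ and $U'\subset X'$ be $p$-cells with $m(U)=m'(U')$. Let $x\in U\cap X_p$ and $x'\in U'\cap X'_p$. Then there is a homeomorphism $U\to U'$ which takes $\mu|_U$ to $\mu'|_{U'}$ and $x$ to $x'$.
\end{lemm}

\pf Say that a cell in $X$ and a cell in $X'$ \textit{match} if they have the same index in $P$ and the same vector measure. We claim that, for every partition $U=U_0\sqcup\dots\sqcup U_k$ into cells with $x\in U_0$, there is a partition $U'=U_0'\sqcup\dots\sqcup U'_k$ into matching cells with $x'\in U_0'$.

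Note that $U_0$ is a $p$-cell. The claim is trivial for $k=0$. Let $k\geq1$ and let $U_k$ be a $q$-cell. Then $q\geq p$, and $q=p$ is possible only if $p$ is not discrete. Thus $q\succ p$, and $U'\setminus\{x'\}$ meets $X'_q$. If $r\geq q$ is charged, then both $U_k$ and $U_0$ meet $X_r$. So (G3) gives
$$
0<m_r(U_k)<m_r(U)=m'_r(U'\setminus\{x'\}).
$$
By Proposition \ref{fill}(2), $U'\setminus\{x'\}$ contains a cell $U_k'$ matching $U_k$. The sets $U\setminus U_k$ and $U'\setminus U'_k$ are matching $p$-cells containing $x$ and $x'$. The claim follows by induction on $k$.

Apply the claim again in each matching pair, with the roles of $X$ and $X'$ exchanged, and continue alternately. Use $x,x'$ as base points in the pair that contains them, and arbitrary points of the lowest stratum in the other pairs. At step $j$ use cells of diameter less than $1/j$. We obtain refining sequences of partitions of $U$ and $U'$ whose meshes tend to zero, with bijections between them that respect inclusion and measure. These bijections define a homeomorphism taking $x$ to $x'$. It preserves the measure of clopen sets, and hence of Borel sets. \epf

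\begin{thm}\label{unique}
If two measures have good stratifications with isomorphic data, then they are homeomorphic.
\end{thm}

\pf We may assume that the data are equal. The proof has four steps.

\textbf{1.} Let $p_1,\dots,p_k$ list the minimal elements of $P$, where a non-discrete element appears once and a discrete element $p$ appears $n_p$ times. (In the latter case $X_p$ is closed and discrete, so it is finite.) A \textit{frame} is a partition $X=U_1\sqcup\dots\sqcup U_k$ in which $U_i$ is a $p_i$-cell. Its \textit{vector} is $(m(U_i))_{i}\in(\R^P)^k$.

Frames exist. Indeed, start with any partition into cells. Unite all $p$-cells for each non-discrete minimal $p$. Then attach each $r$-cell with $r$ non-minimal to a $p$-cell with $p<r$ minimal.

Let $a$ and $a'$ be the vectors of frames of $X$ and $X'$. By Lemma \ref{cells}, it is enough to find a frame of $X$ with vector $a'$.

\textbf{2.} For $i\neq j$, let $\tau_{ij}(g)\in(\R^P)^k$ have $-g$ in place $i$, $g$ in place $j$, and zeros elsewhere. Call it a \textit{transfer} if $g\in L_r$ for some $r$ with $r>p_i$ and $r>p_j$. We show that $a'-a$ belongs to the group $D$ of finite sums of transfers.

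For each $r\in P$ choose $i(r)$ with $p_{i(r)}\leq r$. Let $\phi:\bigoplus_rL_r\to(\R^P)^k$ be the homomorphism that puts the summand $L_r$ in place $i(r)$. If $p<r$ and $g\in L_r$, then $p_{i(p)}<r$ and $p_{i(r)}<r$. So $\phi(\iota_pg-\iota_rg)$ is zero or a transfer, and $\phi(J)\subset D$.

Put $d_i=a'_i-a_i\in L_{\succ p_i}$. Since $u=u'$, we have $\sum_i\iota_{p_i}d_i\in J$, and so $\phi(\sum_i\iota_{p_i}d_i)\in D$. This vector is obtained from $a'-a$ by moving each $d_i$ from place $i$ to place $i(p_i)$. If these places differ, then $p_i$ occurs more than once in the list and is discrete. In that case $d_i\in\sum_{r>p_i}L_r$, and the move is a sum of transfers. Thus $a'-a\in D$.

\textbf{3.} For $\delta>0$, call $b\in(\R^P)^k$ \textit{$\delta$-positive} if $(b_i)_s>\delta$ for all $i$ and all charged $s\geq p_i$. Suppose that a frame $(U_i)$ has a $\delta$-positive vector $b$, and that $\tau_{ij}(g)$ is a transfer with $\|g\|_\infty<\delta/3$. We show that $b+\tau_{ij}(g)$ is also the vector of a frame.

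Let $g\in L_r$, where $r>p_i$ and $r>p_j$. By Lemma \ref{shrink}(2), there is $f\in L_r$ with $\delta/3<f_s<2\delta/3$ for all charged $s\geq r$. Then $0<f_s+g_s<\delta$ for these $s$. Both $U_i$ and $U_j$ contain infinitely many points of each $X_s$, $s\geq r$. Proposition \ref{fill}(1) gives clopen sets
$$
W_i\subset U_i\cap X_{\geq r},\quad W_j\subset U_j\cap X_{\geq r},\qquad m(W_i)=f+g,\quad m(W_j)=f.
$$
Move $W_i$ to $U_j$ and $W_j$ to $U_i$. Since $X_{\geq r}\subset X_{>p_i}\cap X_{>p_j}$, the result is a frame. Its vector is $b+\tau_{ij}(g)$.

\textbf{4.} By (G3), $a$ and $a'$ are $2\delta$-positive for some $\delta>0$. So is every point of the segment $[a,a']$. Write $a'-a=\sum_{t=1}^l\tau_{i_tj_t}(g_t)$, where $g_t\in L_{r_t}$ and $r_t>p_{i_t},p_{j_t}$.

Let $N$ be large. By Lemma \ref{shrink}(2), choose $g_{t,n}\in L_{r_t}$, $0\leq n\leq N$, with
$$
g_{t,0}=0,\qquad g_{t,N}=g_t,\qquad \|g_{t,n}-(n/N)g_t\|_\infty<1/N.
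$$
For $n=1,\dots,N$ in turn, add to $a$ the $l$ transfers $\tau_{i_tj_t}(g_{t,n}-g_{t,n-1})$, one at a time. The final vector is $a'$. Each transfer has norm $O(1/N)$, and each intermediate vector is within $O(1/N)$ of $[a,a']$, with constants independent of $N$. For large $N$, Step 3 therefore applies every time. Hence $a'$ is the vector of a frame of $X$. \epf


\section{Classification of Measures on Stationary Diagrams}\label{class}

Throughout this section $\mu\in\mathcal M$. The symbols $m$, $L_\beta$, $C_\beta$ refer to the class stratification. This stratification depends on the diagram, and a measure-preserving homeomorphism need not respect it. We first study it, and then merge its strata until they depend only on $\mu$.
\medskip

\textbf{4.1. The class stratification.} With the vectors $x^\alpha$ of Lemma \ref{eigen}, put
$$
\xi_v=(x_v^\alpha)_{\alpha\in\Lambda}\in\R^\Lambda,\qquad \Theta=\mathrm{diag}(\rho_\alpha)_{\alpha\in\Lambda},\qquad H_\beta=\sum_{v\in V_\beta}\Z\xi_v.
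$$
An $(n,v)$-cylinder has vector measure $\Theta^{1-n}\xi_v$. We have $\Theta\xi_v=\sum_wa_{vw}\xi_w$, and so $\Theta H_\beta\subset H_\beta$.

\begin{lemm}\label{classes}
Let $\beta\in\Lambda$.

(1) $L_\beta=\bigcup_{n\geq0}\Theta^{-n}H_\beta$. If $O\subset X_{\geq\beta}$ is open and meets $X_\beta$, then the vectors $m(W)$ with $W\subset O$ clopen generate $L_\beta$.

(2) If $\beta$ is not charged, then $L_\beta/L_{>\beta}$ is finite.

(3) If $\beta=\{v\}$ is discrete, then $C_\beta=\xi_v+L_{>\beta}$.

(4) Suppose $\beta$ is not discrete, $Z$ is a cylinder ending in $\beta$, and $g\in L_\beta$. If $\beta$ is charged, suppose also that $0<g_\beta<m_\beta(Z)$. Then $Z$ contains a $\beta$-cell $W$ with $m(W)\in g+L_{>\beta}$.
\end{lemm}

\pf (1) Cylinders ending in $V_\beta$ lie in $X_{\geq\beta}$. Conversely, by compactness, a clopen subset of $X_{\geq\beta}$ is a finite union of cylinders ending in classes $\gamma\geq\beta$. Hence for large $n$ it is a disjoint union of $(n,v)$-cylinders with $v\in V_\beta$. This proves the formula. The second assertion follows from (\ref{allcyl}).

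In the rest of the proof, $\equiv$ denotes congruence modulo $L_{>\beta}$. Cylinders ending in $V_\beta\setminus\beta$ lie in $X_{>\beta}$. So every $g\in L_\beta$ can be written, for all large $n$, as
\begin{equation}\label{row}
g\equiv\sum_{v\in\beta}k_v\,\Theta^{1-n}\xi_v,\qquad k_v\in\Z.
\end{equation}
If the row $k=(k_v)$ represents $g$ at level $n$, then $kA_\beta^j$ represents $g$ at level $n+j$.

(2) By (1), $\Theta$ is an automorphism of $L_\beta$ and of $L_{>\beta}$. Let $\chi$ be the characteristic polynomial of $A_\beta$. For $v\in\beta$ we have $\Theta\xi_v\equiv\sum_{w\in\beta}a_{vw}\xi_w$. By the Cayley--Hamilton theorem, $\chi(\Theta)$ annihilates $L_\beta/L_{>\beta}$.

Let $f$ be the product of the minimal polynomials over $\Q$ of the numbers $\rho_\alpha$, taken over the charged classes $\alpha>\beta$. Vectors of $L_\beta$ are supported on these classes, so $f(\Theta)L_\beta=0$. By Lemma \ref{eigen}, each such $\rho_\alpha$ exceeds $\rho_\beta$ and is not a root of $\chi$. Hence $f$ and $\chi$ are coprime in $\Q[t]$, and the ideal they generate in $\Z[t]$ contains a positive integer $d$. Thus $d$ annihilates $L_\beta/L_{>\beta}$. By (\ref{row}), this quotient is an increasing union of groups with $|\beta|$ generators. Its order is therefore at most $d^{|\beta|}$.

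(3) A $\beta$-cell is the disjoint union of an $(n,v)$-cylinder and a clopen subset of $X_{>\beta}$. Since $A_\beta=(1)$, we have $\Theta^{1-n}\xi_v\equiv\xi_v$.

(4) Take $n$ in (\ref{row}) at least as large as the length of $Z$. For $v\in\beta$ let $z_v$ be the number of $(n,v)$-cylinders in $Z$. At level $n+j$ these numbers form the row $zA_\beta^j$. It is enough to represent $g$ at some level $n+j$ by an integer row $k'$ with $0<k'\leq zA_\beta^j$ in every entry. We then form $W$ by taking $k'_v$ of the $(n+j,v)$-cylinders in $Z$ for each $v\in\beta$.

Suppose $\beta$ is not charged. Since $\rho_\beta>1$, all entries of $zA_\beta^j$ exceed $d$ for large $j$. Let $k'$ be the row with entries in $\{1,\dots,d\}$ which is congruent to $kA_\beta^j$ modulo $d$.

Suppose $\beta$ is charged. Then $x=x^\beta|_\beta$ is a positive right eigenvector of $A_\beta$, and
$$
g_\beta=\rho_\beta^{1-n}\,kx,\qquad m_\beta(Z)=\rho_\beta^{1-n}\,zx.
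$$
So $kx>0$ and $(z-k)x>0$. By the Perron--Frobenius theorem, the rows $kA_\beta^j$ and $(z-k)A_\beta^j$ are positive for large $j$. Take $k'=kA_\beta^j$. \epf

\textbf{4.2. The complete invariant.} For a surjection $\pi:\Lambda\to P$, let $\pi_*:\R^\Lambda\to\R^P$ be summation over the fibres of $\pi$.

\begin{defin}\label{defadm}
The surjection $\pi$ is \textit{admissible} if $\pi(\beta)=\pi(\gamma)$ implies
$$
\pi\{\delta:\delta\succ\beta\}=\pi\{\delta:\delta\succ\gamma\}\qquad\mbox{and}\qquad\pi_*C_\beta=\pi_*C_\gamma.
$$
In this case we put $X_p=\bigcup_{\pi(\beta)=p}X_\beta$ and define $\prec$ on $P$ by
\begin{equation}\label{morphism}
\{r:r\succ\pi(\beta)\}=\pi\{\delta:\delta\succ\beta\}\quad\mbox{for all }\beta.
\end{equation}
\end{defin}

The identity map is admissible. Cutting every path at its first vertex that belongs to a class gives a finite partition $\mathcal Z$ of $X$ into cylinders. Let $\beta(Z)$ be the class in which $Z\in\mathcal Z$ ends.

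\begin{prop}\label{merge}
If $\pi$ is admissible, then $(X_p)_{p\in P}$ is a good stratification for $\mu$. Its datum is given by (\ref{morphism}) and
\begin{equation}\label{formulas}
n_p=\sum_{\pi(\beta)=p}n_\beta,\qquad C_{\pi(\beta)}=\pi_*C_\beta,\qquad u=\sum_{Z\in\mathcal Z}\iota_{\pi(\beta(Z))}\,\pi_*m(Z)+J.
\end{equation}
\end{prop}

\pf Transitivity of $\prec$ on $P$ follows from (\ref{morphism}). Call a class \textit{top} if it is maximal in its fibre. For a top class $\gamma$ with $\pi(\gamma)=p$, (\ref{morphism}) gives
\begin{equation}\label{top}
\pi\{\delta:\delta>\gamma\}=\{r:r>p\},\qquad p\prec p\ \Longleftrightarrow\ \gamma\prec\gamma.
\end{equation}
If $p\prec r\prec p$ with $r\neq p$, we could find $\gamma<\delta<\gamma'$ with $\pi(\gamma')=p$, which is impossible. So $P$ is a PO system. A point of $X_\beta$ is an accumulation point of $X_r$ if and only if $\pi(\delta)=r$ for some $\delta\succ\beta$, that is, $\pi(\beta)\prec r$. Hence $(X_p)$ is a stratification. Its vector measure is $\pi_*m$.

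We have $L_p=\sum_{\pi(\delta)\geq p}\pi_*L_\delta$. The group $\pi_*L_\delta$ is generated by $\pi_*C_\delta$, so it depends only on $\pi(\delta)$. If $\pi(\beta)=p$, then each $r\geq p$ is the image of some $\delta\geq\beta$. Together with (\ref{top}), this yields
\begin{equation}\label{groups}
L_p=\pi_*L_\beta\ \mbox{ for all }\beta\in\pi^{-1}(p),\qquad L_{>p}=\pi_*L_{>\gamma}\ \mbox{ for top }\gamma\in\pi^{-1}(p).
\end{equation}

Let $p$ be discrete. Then every $\beta\in\pi^{-1}(p)$ is discrete and top, since otherwise $p\prec p$. So every $\beta$-cell is a $p$-cell. Conversely, a $p$-cell is the disjoint union of a $\beta$-cell, for some $\beta\in\pi^{-1}(p)$, and a clopen subset of $X_{>p}$. By Lemma \ref{classes}(3), (\ref{groups}) and admissibility, $\pi_*C_\beta$ is a coset of $L_{>p}$ independent of $\beta$. Hence it equals $C_p$. Lemma \ref{classes}(2) and (\ref{groups}) complete the proof of (G1).

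Let $p$ be non-discrete. Again every $\beta$-cell with $\pi(\beta)=p$ is a $p$-cell. A top class $\gamma$ over $p$ is non-discrete, so $C_p=L_p=\pi_*C_\gamma=\pi_*C_\beta$. This completes the proof of (\ref{formulas}).

It remains to check (G2) and (G3). Let $p$ be non-discrete and let $O$ be an open set meeting $X_p$. Then $O$ meets some $X_\beta$ with $\pi(\beta)=p$, and hence meets $X_\gamma$ for a top class $\gamma\geq\beta$ over $p$. So $O$ contains arbitrarily small cylinders $Z$ ending in $\gamma$. For $\tilde g\in L_\gamma$ we have $(\pi_*\tilde g)_p=\tilde g_\gamma$, because $\gamma$ is top. By (\ref{groups}), $p$ is charged if and only if $\gamma$ is. In that case $\mu(Z\cap X_\gamma)>0$ by Lemma \ref{eigen}, which proves (G3).

Now let $g$ be as in (G2). If $p$ is not charged, lift $g$ to $L_\gamma$ and apply Lemma \ref{classes}(4). If $p$ is charged, take $Z$ so small that $g_p<\mu((O\setminus Z)\cap X_p)$. By (\ref{dense}), there is a clopen $W_1\subset(O\setminus Z)\cap X_{\geq p}$ with
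$$
0<g_p-\mu(W_1\cap X_p)<\mu(Z\cap X_\gamma).
$$
Choose $\tilde g\in L_\gamma$ with $\pi_*\tilde g=g-\pi_*m(W_1)$. Then $0<\tilde g_\gamma<m_\gamma(Z)$. Lemma \ref{classes}(4) gives a $\gamma$-cell $W_0\subset Z$ with $m(W_0)\in\tilde g+L_{>\gamma}$. The $p$-cell $W_0\cup W_1$ satisfies (G2). \epf

Write $x\sim x'$ if some $\mu$-preserving homeomorphism between clopen neighbourhoods of $x$ and $x'$ takes $x$ to $x'$. The classes of this equivalence relation are the \textit{local types} of $\mu$. Let $P_\mu$ be the set of local types.

\begin{prop}\label{canon}
Each $X_\beta$ lies in a single local type $\pi_\mu(\beta)$, and the map $\pi_\mu:\Lambda\to P_\mu$ is admissible. It is the coarsest admissible map: it is constant on the fibres of every admissible map.
\end{prop}

\pf Let $\pi$ be admissible and $x,x'\in X_p$. Choose a $p$-cell $U\ni x$ with $\mu(U)<\mu(X_r)$ for all charged $r$. By Proposition \ref{merge}, (G3) and Proposition \ref{fill}(2), some $p$-cell containing $x'$ has the same vector measure as $U$. Lemma \ref{cells} gives $x\sim x'$. For $\pi=\mathrm{id}$ this shows that $\pi_\mu$ is well defined. For general $\pi$ it shows that $\pi_\mu$ is constant on the fibres of $\pi$.

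We check that $\pi_\mu$ is admissible. Let $x\in X_\beta$ and let $U\ni x$ be a $\beta$-cell. The open set $U\setminus\{x\}$ lies in $X_{\succ\beta}$ and meets each $X_\delta$, $\delta\succ\beta$. By Lemma \ref{classes}(1), the vector measures of its clopen subsets generate $L_{\succ\beta}$. Therefore
\begin{equation}\label{intrinsic}
C_\beta=m(U)+\big\langle m(W): W\subset U\setminus\{x\}\mbox{ clopen}\big\rangle,
\end{equation}
where the brackets denote the generated group.

Suppose $x\sim x'\in X_\gamma$, and let $f:U\to U'$ be a $\mu$-preserving homeomorphism with $f(x)=x'$. After shrinking, $U$ is a $\beta$-cell and $U'$ is a $\gamma$-cell. We have $f(y)\sim y$ for every $y\in U$. So $f$ preserves each local type, and hence the vector measure $(\pi_\mu)_*m$. By (\ref{intrinsic}), $(\pi_\mu)_*C_\beta=(\pi_\mu)_*C_\gamma$. Finally, $\pi_\mu\{\delta:\delta\succ\beta\}$ is the set of local types that accumulate at $x$, and the same types accumulate at $x'$. \epf

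Thus the local types form a good stratification. We denote its datum by $I(\mu)$. The following theorem is the main result of the paper.

\begin{thm}\label{main}
Two measures $\mu,\nu\in\mathcal M$ are homeomorphic if and only if $I(\mu)$ and $I(\nu)$ are isomorphic. The datum $I(\mu)$ is given by (\ref{morphism}) and (\ref{formulas}), where $\pi$ is the coarsest admissible map and the sets $C_\beta$ are those computed in Lemma \ref{classes}.
\end{thm}

\pf A homeomorphism taking $\mu$ to $\nu$ maps local types onto local types. The datum of a stratification is defined in terms of the topology, the strata and the measure, so $I(\mu)$ and $I(\nu)$ are isomorphic. The converse and the second assertion follow from Theorem \ref{unique} and Propositions \ref{merge} and \ref{canon}. \epf

\begin{remar}
If $\mu$ is ergodic, all the vectors above have at most one non-zero coordinate, and we identify them with real numbers. Then $\pi_*$ is the identity. If $\mu$ is defined by the eigenvalue $\lambda$ and the eigenvector $x$, then
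$$
L_\beta=\bigcup_{n\geq0}\lambda^{-n}\sum_{v\in V_\beta}\Z x_v\subset\R.
$$
\end{remar}

The next corollary extends Theorems 3.2 and 3.5 of \cite{BK} to non-ergodic measures. Let $\sigma:\R^\Lambda\to\R$ be the sum of the coordinates.

\begin{corol}\label{old}
Let $\mu\in\mathcal M$.

(1) Suppose the diagram is aperiodic. Then every $g\in L_\Lambda$ with $0<g_\alpha<\mu(X_\alpha)$ for all charged $\alpha$ is the vector measure of a clopen set. In particular, $S(\mu)=L_\Lambda\cap[0,1]$ for $\mu\in\mathcal S$.

(2) The following are equivalent: (i) $\mu$ is good; (ii) the group $\sigma L_\beta$ does not depend on $\beta$; (iii) $\mu$ has a single local type.
\end{corol}

\pf (1) All the sets $X_\beta$ are infinite. Apply Proposition \ref{fill}(1) to the class stratification, with $O=X$.

(2) Assume (i), and let $Z$ be a cylinder ending in $\beta$. Any clopen set can be cut into clopen pieces of measure less than $\mu(Z)$, and each piece has the measure of a clopen subset of $Z$. So $\sigma L_\beta$ is the group generated by $S(\mu)$, and (ii) holds.

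Assume (ii), with common group $G$. Since $X$ has no isolated points, each set $\{\delta:\delta\succ\beta\}$ is non-empty. So $\sigma C_\beta$ is a coset of $G$ contained in $G$, and equals $G$. Hence the constant map is admissible, and (iii) holds. Finally, (iii) implies (i) by (G2). \epf

\textbf{4.3. Decidability.} The groups in $I(\mu)$ need not be finitely generated, so comparing them requires an argument. For a rational $d\times k$ matrix $\Phi$ and a non-singular integer $k\times k$ matrix $M$, put
$$
\Gamma(\Phi,M)=\bigcup_{n\geq0}\Phi M^{-n}\Z^k\subset\Q^d.
$$
We compare such groups one prime at a time, as Bratteli, Jorgensen, Kim and Roush \cite{BJKR} did for stationary dimension groups.

\begin{lemm}\label{inclusion}
Given $\Phi,M,\Phi',M'$, one can decide whether $\Gamma=\Gamma(\Phi,M)$ is contained in $\Gamma'=\Gamma(\Phi',M')$.
\end{lemm}

\pf Let $\mathbb F$ be a number field containing the eigenvalues of $M$ and $M'$, and let $\mathcal O$ be its ring of integers. Since $\mathcal O$ has a $\Z$-basis containing $1$, we have $\mathcal O\Gamma'\cap\Q^d=\Gamma'$. Inclusion of $\mathcal O$-modules is a local property. Hence $\Gamma\subset\Gamma'$ if and only if
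\begin{equation}\label{local}
\Op\Gamma\subset\Op\Gamma'
\end{equation}
for every maximal ideal $\mathfrak p$, where $\Op\subset\mathbb F$ is the localization.

Put $\Delta=\det M\det M'$. The inclusion $\Phi\Z[1/\Delta]^k\subset\Phi'\Z[1/\Delta]^{k'}$ is necessary for $\Gamma\subset\Gamma'$, and it implies (\ref{local}) whenever $\Delta\notin\mathfrak p$. It can be tested with the Smith normal form. Finitely many ideals $\mathfrak p$ remain.

Fix one of them. Factor the characteristic polynomial of $M$ as $f_0f_1$, with monic factors, where the roots of $f_0$ lie in $\mathfrak p$ and those of $f_1$ do not. The resultant of $f_0$ and $f_1$ is a unit of $\Op$. So $\Op^k=Y_0\oplus Y_1$, where $Y_i$ is the kernel of $f_i(M)$ in $\Op^k$. We have $MY_1=Y_1$ and $M^{\deg f_0}Y_0\subset\mathfrak pY_0$. Therefore
$$
\Op\Gamma=\Phi\Op^k+\Phi E,\qquad E=\ker f_0(M)\subset\mathbb F^k,
$$
and similarly for $\Gamma'$. A finitely generated $\Op$-module contains no non-zero $\mathbb F$-subspace. Thus (\ref{local}) holds if and only if $\Phi E\subset\Phi'E'$ and, modulo $\Phi'E'$, each column of $\Phi$ is an $\Op$-linear combination of the columns of $\Phi'$. Both conditions are decided by elimination over $\mathbb F$ and over the discrete valuation ring $\Op$. \epf

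\begin{thm}\label{decide}
There is an algorithm which decides whether two measures from $\mathcal M$ are homeomorphic, provided each is given by its diagram and by real algebraic weights of its ergodic components. In particular, homeomorphism of ergodic measures from $\mathcal M$ is decidable.
\end{thm}

\pf On $\alpha$, the vector $x^\alpha$ of a charged class is a Perron eigenvector of $A_\alpha$. Its other non-zero entries are found from $Ax^\alpha=\rho_\alpha x^\alpha$; this system is non-singular in those entries because $\rho_\beta<\rho_\alpha$ for $\beta<\alpha$. The scale is fixed by $\sum_vh_vx_v^\alpha=\mu(X_\alpha)$. So all $\rho_\alpha$ and $x_v^\alpha$, for both measures, can be computed in one real number field. Fix a basis of this field over $\Q$. Then all our vectors become rational vectors, and $\Theta$ and $\pi_*$ become rational matrices.

By Lemma \ref{classes}(1), $L_\beta=\Gamma(\Phi,M)$, where the columns of $\Phi$ form a basis of $H_\beta$ and $\Theta\Phi=\Phi M$. The family of groups $\Gamma(\Phi,M)$ is effectively closed under rational linear images, direct sums and sums. So it contains the groups $\pi_*L_\beta$, $\pi_*L_{\succ\beta}$ and $J$. It also contains the cyclic groups. By Lemma \ref{inclusion}, we can therefore test membership in these groups and equality of their cosets.

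Test each of the finitely many partitions of $\Lambda$ for admissibility, and take the coarsest admissible one. Formulas (\ref{morphism}) and (\ref{formulas}) give $I(\mu)$. Do the same for the second measure $\nu$. Finally, test each bijection $P_\mu\to P_\nu$ for being an isomorphism of data. Equality of the elements $u$ is a test of membership in $J$. \epf


\section{Homeomorphic Measures and Orbit Equivalence}\label{orbit}

In this section we determine which invariants occur for measures from $\mathcal S$, and which diagrams carry a given measure. For these measures all $n_p$ are infinite, and we omit them. The sets $C_p$ are regarded as subsets of $\R$.

Call $G\subset\R$ a \textit{Perron group} if $G=\bigcup_{n\geq0}\lambda^{-n}\sum_i\Z x_i$, where $x$ is a positive eigenvector of a strictly positive integer matrix $A_0$, with eigenvalue $\lambda>1$. Such a group is dense and satisfies $\lambda G=G$. It is an increasing union of groups with a bounded number of generators, so $G/dG$ is finite for every integer $d\geq1$.

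\begin{defin}\label{ergdatum}
An \textit{ergodic datum} $(Q,(C_q),u)$ consists of a PO system $Q$, sets $C_q\subset\R$ generating groups $L_q$, and an element $u$, subject to the following conditions.

(i) $Q$ has a greatest element $\omega$. Neither $\omega$ nor any minimal element is discrete.

(ii) Each $C_q$ is a coset of $\sum_{r\succ q}L_r$. (Hence $L_q\supset L_r$ for $q<r$, and $C_q=L_q$ for non-discrete $q$.)

(iii) $L_\omega$ is a Perron group and has finite index in every $L_q$.

(iv) $u$ belongs to the group $K$ defined as in (\ref{defu}), and the homomorphism $K\to\R$ given by $\iota_qg\mapsto g$ takes $u$ to $1$.

The datum is \textit{reduced} if every surjection from $Q$ which is admissible in the sense of Definition \ref{defadm} is a bijection.
\end{defin}

The construction below attaches new vertices above a simple diagram and then passes to a high power of the eigenvalue. The proof of \cite[Theorem 4.1]{BK} adds one vertex in a similar way.

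\begin{thm}\label{range}
Every ergodic datum is the datum of the class stratification of a measure from $\mathcal S$. The map $\mu\mapsto I(\mu)$ induces a bijection between homeomorphism classes in $\mathcal S$ and isomorphism classes of reduced ergodic data.
\end{thm}

\pf \textbf{1.} Let an ergodic datum be given, and let $G=L_\omega$ be defined by $A_0$, $\lambda$, $x$. Choose $d\geq1$ with $dL_q\subset G$ for all $q$. Multiplication by $\lambda$ permutes the finite group $d^{-1}G/G$. Replacing $A_0$ and $\lambda$ by powers does not change $G$. So we may assume that $(\lambda-1)L_q\subset G$ for all $q$.

For each $q\neq\omega$ choose a non-empty finite set $V^q$ of new vertices and numbers $y_v\in C_q$, $v\in V^q$. If $q$ is discrete, take one vertex. Otherwise let the $y_v$ generate $L_q$ modulo $G$. Since $G$ is dense and $C_q+G=C_q$, we may assume that all $y_v$ are positive and that $d\sum_vy_v<1$, the sum being over all new vertices. Downward induction on $q$ gives
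\begin{equation}\label{generate}
L_q=G+\sum_{q\leq r<\omega}\ \sum_{v\in V^r}\Z y_v.
\end{equation}
In $K$ we have $d\,\iota_qy_v=\iota_\omega(dy_v)$. Hence $u$ can be written as
\begin{equation}\label{unit}
u=\sum_{q\neq\omega}\sum_{v\in V^q}h_v\,\iota_qy_v+\iota_\omega g+J,\qquad 1\leq h_v\leq d,\quad g\in G,
\end{equation}
with integers $h_v$. By (iv), $g=1-\sum_vh_vy_v>0$.

An element $\lambda^{-n}kx$ of $G$, where $k$ is an integer row, equals $\lambda^{-n-j}(kA_0^j)x$. If the element is positive, the row $kA_0^j$ is positive for large $j$. So, after replacing $x$ by $\lambda^{-j}x$ with $j$ large, we may assume that $g$, all $dy_v$, and all $(\lambda-1)y_v$ are combinations of the $x_i$ with positive integer coefficients. Write $g=\sum_ih_ix_i$ in this way.

\textbf{2.} For $v\in V^q$ and $w\in V^r$ put
$$
a_{vw}=\begin{cases}\delta_{vw}+d,&q\prec r,\\ \delta_{vw},&\mbox{otherwise},\end{cases}
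$$
where $\delta_{vw}$ is the Kronecker symbol. Let $(\lambda-1)y_v=kx$ with a positive integer row $k$. For every $N\geq1$,
$$
\lambda^Ny_v-\sum_wa_{vw}y_w=k(I+A_0+\dots+A_0^{N-1})x-k'x,
$$
where $k'$ is an integer row independent of $N$. All entries of $k(I+\dots+A_0^{N-1})$ are at least $N$. So for large $N$ there are positive integers $a_{vi}$ with
\begin{equation}\label{neweigen}
\lambda^Ny_v=\sum_wa_{vw}y_w+\sum_ia_{vi}x_i\qquad\mbox{for all new vertices } v.
\end{equation}

Let $B$ be the diagram with root multiplicities $h_v$, $h_i$ and with matrix
$$
A=\begin{pmatrix}(a_{vw})&(a_{vi})\\0&A_0^N\end{pmatrix}.
$$
Its classes are the sets $V^q$ and the index set of $A_0$, and they form the PO system $Q$. By (i), $B$ is aperiodic. The vector $(y,x)$ is a positive eigenvector of $A$ with eigenvalue $\lambda^N$, and $\sum_vh_vy_v+\sum_ih_ix_i=1$. So it defines a measure $\mu\in\mathcal M$. By (\ref{neweigen}), at each level at least a fixed positive proportion of the mass on the new vertices passes to the class $\omega$. Hence $\mu(X_\omega)=1$ and $\mu\in\mathcal S$.

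We have $\lambda^{-n}y_v\in y_v+G$ for all $n$. By Lemma \ref{classes}(1), (3) and by (\ref{generate}), the class stratification has the prescribed groups $L_q$ and cosets $C_q$. Computing (\ref{defu}) from the cylinders of length one gives (\ref{unit}). This proves the first assertion.

\textbf{3.} Let $\mu\in\mathcal S$. Its class stratification has an ergodic datum; condition (iii) follows from Lemma \ref{classes}(1), (2) by downward induction. The map $\pi_\mu$ is onto, preserves $\leq$, and takes non-discrete elements to non-discrete ones. In particular, every minimal element of $P_\mu$ is the image of a minimal class. So, by (\ref{formulas}), $I(\mu)$ is an ergodic datum too. It is reduced by Proposition \ref{canon}, because a composition of admissible maps is admissible.

Conversely, if the datum of the class stratification of $\mu$ is reduced, then it equals $I(\mu)$. Hence every reduced ergodic datum occurs. Injectivity is Theorem \ref{main}. \epf

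\begin{corol}\label{many}
For every $\mu\in\mathcal S$ there are infinitely many pairwise non-homeomorphic measures $\nu\in\mathcal S$ with $S(\nu)=S(\mu)$.
\end{corol}

\pf Let $G=L_\omega$ and $L=L_\Lambda$ be the groups of $\mu$. Let $\Delta$ be the determinant of multiplication by $\rho_\omega$ on the free abelian group $H_\omega$, and let $\ell$ be a prime not dividing $\Delta$. Since $G\subset\Z[1/\Delta]H_\omega$, no non-zero element of $G$ is divisible in $G$ by all powers of $\ell$. So the groups $\ell^jG$, $j\geq1$, are distinct.

Take two non-discrete elements $q<\omega$ with $C_q=L$, $C_\omega=\ell^jG$ and $u=\iota_q1+J$. This is an ergodic datum; let $\nu_j$ realize it. By Corollary \ref{old}(1), $S(\nu_j)=L\cap[0,1]=S(\mu)$. The group attached to the greatest local type of $\nu_j$ is $\ell^jG$, so the $\nu_j$ are pairwise non-homeomorphic. \epf

A \textit{model} of $\mu\in\mathcal S$ is an aperiodic stationary diagram which carries a full ergodic invariant measure homeomorphic to $\mu$. Let $k(\mu)$ be the number of minimal elements of $P_\mu$.

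\begin{thm}\label{models}
Let $\mu\in\mathcal S$.

(1) A PO system $Q$ is the system of classes of a model of $\mu$ if and only if $Q$ has a greatest element, no minimal element of $Q$ is discrete, and there is a surjection $\pi:Q\to P_\mu$ satisfying (\ref{morphism}).

(2) The measure $\mu$ has a model with exactly $k$ minimal components if and only if $k\geq k(\mu)$. For each $k\geq k(\mu)$ there are infinitely many pairwise non-orbit equivalent such models.
\end{thm}

\pf (1) Necessity follows from Proposition \ref{canon} and Theorem \ref{main}. Conversely, let $Q$ and $\pi$ be given. The greatest element of $Q$ is mapped to the greatest element of $P_\mu$, so by (\ref{morphism}) it is not discrete. Put $C_q=C_{\pi(q)}$. By (\ref{morphism}), conditions (ii) and (iii) of Definition \ref{ergdatum} hold.

The formula $\iota_qg\mapsto\iota_{\pi(q)}g$ defines a homomorphism from the group $K$ of $Q$ onto the group $K$ of $P_\mu$. Let $\tilde u$ be a preimage of the element $u$ of $I(\mu)$. Then $(Q,(C_q),\tilde u)$ is an ergodic datum, and Theorem \ref{range} realizes it by a measure $\nu\in\mathcal S$. The map $\pi$ is admissible for $\nu$. By Proposition \ref{merge}, it defines a good stratification for $\nu$ with datum $I(\mu)$. By Theorem \ref{unique}, $\nu$ is homeomorphic to $\mu$.

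(2) In any model, each minimal element of $P_\mu$ is the image of a minimal class. Hence $k\geq k(\mu)$ is necessary.

Let $k\geq k(\mu)$ and $j\geq1$. Fix a minimal element $p$ of $P_\mu$; it is not discrete. Form $Q$ by adding to $P_\mu$ non-discrete elements $c_1,\dots,c_j$ and $b_1,\dots,b_{k-k(\mu)+1}$, with the relations
$$
b_i<c_j<\dots<c_1<p\qquad\mbox{for all } i
$$
and those that follow by transitivity. Let $\pi$ be the identity on $P_\mu$ and send all new elements to $p$. Since $p\prec p$, (\ref{morphism}) holds. By (1), $Q$ is the system of classes of a model. This model has $k$ minimal components and $|P_\mu|+j+k-k(\mu)+1$ classes. The number of classes is an invariant of orbit equivalence, so different values of $j$ give non-orbit equivalent models. \epf

For a good measure $k(\mu)=1$, and the one-point system $Q$ gives a simple model. So Theorem \ref{models} contains \cite[Theorem 4.1]{BK}.

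\begin{remar}
The multiple edges at the root of our models can be removed. Telescope an aperiodic diagram until, for each $v$, the sum of the $v$-th column of $A$ is at least $h_v$. Split $v$ into $h_v$ copies on every level. Give each copy all the outgoing edges of $v$, and distribute the incoming edges, in the same way on all levels $n\geq2$, so that each copy receives at least one. The new diagram is stationary, has single edges at the root, and has the same path space and tail relation.
\end{remar}


\section{Examples}\label{examples}

We compute the invariant in three situations.
\medskip

\textbf{Example 1.} Let $\mu\in\mathcal S$ be defined on a diagram with two classes $\beta<\omega$. Then $K=L_\beta$ and $u=1$. So the pair $(L_\omega,L_\beta)$ is a complete invariant for such measures.

The measure $\mu_4$ of \cite[Example 3]{BK} has eigenvalue $5$ and eigenvector $(\frac28,\frac38,\frac38)^T$, and its last two vertices form the class $\omega$. Its invariant is $(\frac38R,\frac18R)$, where $R=\Z[1/5]$. Consider the measures $\nu$ and $\nu'$ defined by
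$$
A=\begin{pmatrix}2&1\\0&5\end{pmatrix},\ h=(2,2),\ x=\tfrac18(1,3)^T;\qquad
A'=\begin{pmatrix}3&1\\0&5\end{pmatrix},\ h'=(2,3),\ x'=\tfrac18(1,2)^T.
$$
Their invariants are $(\frac38R,\frac18R)$ and $(\frac28R,\frac18R)$. None of the three measures is good, and all have the clopen values set $\frac18R\cap[0,1]$. The measure $\nu$ is homeomorphic to $\mu_4$, while $\nu'$ is not.
\medskip

\textbf{Example 2.} This example shows that $u$ cannot be dropped from the invariant. Let
$$
A=\begin{pmatrix}3&0&1\\0&3&2\\0&0&7\end{pmatrix},\qquad x=\tfrac19(1,2,4)^T,\qquad Ax=7x.
$$
With $h=(3,1,1)$ and with $h'=(1,2,1)$, the vector $x$ defines probability measures $\mu,\mu'\in\mathcal S$.

\begin{prop}
The measures $\mu$ and $\mu'$ have the same PO system of local types and the same sets $C_p$, but they are not homeomorphic. Every model of either measure has at least two minimal components.
\end{prop}

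\pf Put $R=\Z[1/7]$. For both measures the classes are the vertices $1,2,3$. They are non-discrete, with $1<3$ and $2<3$, and
$$
C_1=\tfrac19R,\qquad C_2=\tfrac29R,\qquad C_3=\tfrac49R.
$$
These groups are distinct. So the classes are the local types, $k(\mu)=k(\mu')=2$, and an isomorphism of data must fix each type.

Consider the homomorphism $K\to L_2/L_3\cong\Z/2\Z$ which is the quotient map on $\iota_2L_2$ and zero on the other two summands. It takes $u$ to the class of $\frac29$, which is non-zero. It takes $u'$ to the class of $\frac49$, which is zero. Now apply Theorems \ref{main} and \ref{models}. \epf

\textbf{Example 3.} We classify all non-ergodic invariant probability measures of one diagram. Let
$$
A=\begin{pmatrix}2&2\\0&4\end{pmatrix},\qquad h=(1,1).
$$
The ergodic measures $\mu_1$ and $\mu_2$ have eigenvalues $2$ and $4$ and eigenvectors $(1,0)^T$ and $(\frac12,\frac12)^T$. Put $\nu_t=t\mu_1+(1-t)\mu_2$ for $0<t<1$, and let $R=\Z[1/2]$.

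\begin{prop}
The measure $\nu_t$ is good if and only if $1/(1-t)\in R$. For $s\neq t$, the measures $\nu_s$ and $\nu_t$ are homeomorphic if and only if both are good and $(1-s)/(1-t)$ is an integer power of $2$.
\end{prop}

\pf By Lemma \ref{classes}(1), $L_1=tR\times(1-t)R$ and $L_2=\{0\}\times(1-t)R$. By Corollary \ref{old}(2), $\nu_t$ is good exactly when $tR\subset(1-t)R$, that is, $1/(1-t)\in R$. In this case $I(\nu_t)$ reduces to the group $(1-t)R$, and the positive units of $R$ are the powers of $2$. Otherwise there are two local types, and the measure $t$ of the minimal one is an invariant. \epf

Thus the good measures are dense in this simplex, in contrast with the simplices of \cite[Example 2]{BK}. The non-ergodic measures $\nu_{1/2},\nu_{3/4},\nu_{7/8},\dots$ are all homeomorphic to the ergodic measure $\mu_2$.


\end{document}
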